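\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}
\calclayout

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\ph}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{step}[thm]{Step}

\title[K\"ahler--Ricci flow and Lefschetz defect]{K\"ahler--Ricci solitons and limits of the K\"ahler--Ricci flow on Fano 4-folds with Lefschetz defect at least 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14J35, 53E30, 32Q20}

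\begin{document}

\begin{abstract}
We determine the limit of the K\"ahler--Ricci flow on every smooth complex Fano 4-fold with Lefschetz defect at least 3. Such a 4-fold carries a K\"ahler--Ricci soliton unless it belongs to one of four families. On three of these families the flow converges to an explicit Fano orbifold, singular along a surface. On the fourth it converges to an explicit Fano 4-fold with a curve of ordinary double points. We also compute the limit for a series of Fano manifolds with Lefschetz defect 3 in every dimension $n\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex Fano variety. By the solution of the Hamilton--Tian conjecture \cite{Bam18,CW20}, the normalized K\"ahler--Ricci flow on $X$ converges in the Gromov--Hausdorff sense to a klt Fano variety $X_\infty$ with a K\"ahler--Ricci soliton. The limit is obtained from $X$ by algebraic degenerations \cite{CSW18}, and it does not depend on the initial metric \cite{HL24}. Thus $X_\infty$ is canonically attached to $X$, and $X_\infty\cong X$ exactly when $X$ carries a soliton.

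This leads to the problem of finding $X_\infty$ for a given $X$. The limit is governed by the unique valuation minimizing the $H$-invariant \cite{HL24,BLXZ23}, but the general theory does not say how to find this valuation. Del Pezzo surfaces and toric Fano manifolds always carry solitons \cite{Tia90,WZ04}. The first manifolds with singular limit were found by Li, Tian and Zhu among group compactifications \cite{LTZ}. Miao and Wang \cite{MW24} computed the limit for the Fano 3-folds of family 2.23; theirs is the work closest to ours.

Here we solve the problem for Fano 4-folds with Lefschetz defect $\delta_X\geq 3$ (Definition \ref{def:defect}). If $\delta_X\geq4$, then $X$ is a product of surfaces \cite{Cas12}. If $\delta_X=3$, there are 19 families \cite{CR22,CRS22}, and 14 of them are toric. A member of one of the other five families is determined by a del Pezzo surface $T$, a divisor $N$ on $T$ and a section $b\in H^0(T,2N)$, so we denote it by $X(T,N,b)$. In $\S$\ref{sec:model} we define $X(T,N,b)$ for every section $b$, including $b=0$, as the blow-up of a quadric bundle over $T$ along three sections.

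Romano and Secci \cite{RS} determined which of these 4-folds are K-polystable. In particular, they showed that four of the non-toric families are destabilized by a certain prime divisor $D\subset X$. To our knowledge, the limit of the flow was not known for any of these four families.

\begin{thm}\label{thm:main}
Let $X$ be a smooth Fano 4-fold with $\delta_X\geq 3$. Then $X$ carries a K\"ahler--Ricci soliton if and only if it is not of the form $X(T,N,b)$ with $(T,N)$ as in (i) or (ii) below. In these cases the limit is as follows.
\begin{itemize}
\item[(i)] If $(T,N)$ is $(\pr^2,\ol(1))$, $(\pr^2,\ol(2))$ or $(\pr^1\times\pr^1,\ol(1,1))$, then
$$X_\infty\cong X(T,N,0).$$
It has transversal $A_1$-singularities along a surface isomorphic to $T$. The $H$-invariant is minimized by a multiple of $\ord_D$.
\item[(ii)] If $\pi\colon T=\mathbb F_1\to\pr^2$ is the blow-up of $(1:0:0)$ and $N=\pi^*\ol(1)$, then
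$$X_\infty\cong X(T,N,x_0^2).$$
It has transversal 3-fold ordinary double points along a smooth rational curve. The $H$-invariant is minimized by a multiple of $\ord_E$, where $E\subset X$ is the preimage of the $(-1)$-curve of $T$.
\end{itemize}
\end{thm}

In each family the limit is independent of $b$. For instance, when $(T,N)=(\pr^2,\ol(2))$ the section $b$ is an arbitrary smooth plane quartic, and all these 4-folds have the same limit. In case (ii) the divisor $D$ destabilizes $X$, but the flow follows a different degeneration.

Item (i) is a special case of a result in arbitrary dimension. For $t\in[0,2]$ set
\begin{equation}\label{eq:phi}
\ph(t):=\min\{1+t,\ 4-2t\}.
\end{equation}

\begin{thm}\label{thm:main2}
Let $T$ be a rational homogeneous variety of dimension $n-2$, and let $N$ be a divisor such that $-K_T\pm N$ are ample. Assume that $X=X(T,N,b)$ is smooth and that
$$I(T,N):=\int_0^2(t-1)\,\ph(t)\,\bigl(-K_T+(t-1)N\bigr)^{n-2}\,dt>0.$$
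Then the $H$-invariant of $X$ is minimized by a multiple of $\ord_D$, and $X_\infty\cong X(T,N,0)$. The inequality holds for $(T,N)=(\pr^{n-2},\ol(k))$ whenever $n\geq4$ and $1\leq k\leq n-2$.
\end{thm}

These limits are singular in real codimension 4, the smallest value allowed by \cite{Bam18,CW20}. For $n\geq5$ we do not treat non-homogeneous bases, so our classification is complete only in dimension 4.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:prelim} contains the criteria that we need. In Section \ref{sec:delta3} we recall the classification for Lefschetz defect 3 and construct the varieties $X(T,N,b)$ and their degenerations. We prove Theorem \ref{thm:main2} in Section \ref{sec:proof2} and Theorem \ref{thm:main} in Section \ref{sec:proof}. The results are summarized in Section \ref{sec:table}.

\medskip
\noindent\textbf{Strategy of proof.} By Theorem \ref{thm:limit}, it is enough to degenerate $X$ along a divisor and to find a soliton on the central fiber whose vector field is a positive multiple of the induced one. We obtain the soliton from a weighted valuative criterion (Theorem \ref{thm:criterion}). On $X(T,N,0)$ the invariant valuations come from a conic, and we check the criterion directly, as is done for torus actions of complexity one in \cite{IS17}. On $X(T,N,x_0^2)$ they come from the del Pezzo surface of degree 5. There we use Zariski decompositions and the flag method of Abban and Zhuang \cite{AZ22}, which was applied to solitons in \cite{MW23,MW24}. The main point is that $D$ no longer destabilizes once the soliton weight of $E$ is taken into account (Lemma \ref{lem:mean}).

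\medskip
\noindent\textbf{Notations.} All varieties are complex. For $x\in\mathbb R$ we set $x_+:=\max\{x,0\}$. Projective bundles parametrize quotients. We denote by $A(v)$ the log discrepancy of a valuation $v$. For a big divisor $L$, the expected vanishing order of $v$ is
$$S_L(v):=\frac1{\vol(L)}\int_0^\infty\vol(L;v\geq t)\,dt.$$
The \emph{mean} of a function for a finite measure is its integral divided by the total mass.

\section{Preliminaries}\label{sec:prelim}

\subsection{A valuative criterion for solitons}\label{sec:criterion}
Let $Y$ be a klt Fano variety with an effective $\C^*$-action fixing a prime divisor $F$ pointwise. We write the weight decomposition as
$$H^0(Y,-mK_Y)=\bigoplus_{j\geq0}R_{m,j},$$
where the non-zero elements of $R_{m,j}$ vanish to order $j$ along $F$. Let $\zeta$ be the generator of the action corresponding to this grading.

\begin{definition}
Let $a\in\mathbb R$ and let $v$ be a $\C^*$-invariant valuation on $Y$. Let $v(R_{m,j})$ be the maximum of $\sum_i v(\sigma_i)$ over all bases $\{\sigma_i\}$ of $R_{m,j}$. We set
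$$S_a(v):=\lim_{m\to\infty}\frac{\sum_j e^{-aj/m}\,v(R_{m,j})}{m\sum_j e^{-aj/m}\dim R_{m,j}}.$$
Two invariant valuations are \emph{twists} of each other if they agree on $\C(Y)^{\C^*}$.
\end{definition}

The next statement combines the existence theorem of Han and Li with their valuative criterion for equivariant uniform stability. Condition (a) is the vanishing of the weighted Futaki invariant.

\begin{thm}[{\cite[$\S$1, $\S$5]{HL23}}]\label{thm:criterion}
Let $G$ be a connected reductive group of automorphisms of $Y$ whose connected center is the given $\C^*$. Let $a\in\mathbb R$, and assume that:
\begin{itemize}
\item[(a)] $S_a(\ord_F)=1$;
\item[(b)] there is $\gamma<1$ such that every $G$-invariant divisorial valuation has a twist $v$, possibly trivial, with $S_a(v)\leq\gamma A(v)$.
\end{itemize}
Then $Y$ carries a K\"ahler--Ricci soliton with vector field $a\zeta$, and the pair $(Y,a\zeta)$ is K-polystable.
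\end{thm}

\begin{lemma}\label{lem:twist}
In the setting of Theorem \ref{thm:criterion}, assume that $\C(Y)^{\C^*}=\C(B\times P)$, where $G$ acts trivially on $B$ and transitively on the projective variety $P$. Then two $G$-invariant valuations which agree on $\C(B)$ are twists of each other.
\end{lemma}
\begin{proof}
An invariant valuation is determined by its values on the rational functions which are eigenvectors of a Borel subgroup \cite{LV83}. A maximal unipotent subgroup of $G$ has an open orbit on $P$, so on $B\times P$ all these functions belong to $\C(B)$. Hence the two valuations agree on $\C(B\times P)$.
\end{proof}

\subsection{The limit of the flow}
Let $X$ be a smooth Fano variety. The \emph{$H$-invariant} of a valuation $v$ is
$$H(v):=A(v)+\log\int e^{-t}\,d\mathrm{DH}_v(t),$$
where $\mathrm{DH}_v$ is the Duistermaat--Heckman probability measure of $v$ with respect to $-K_X$. Han and Li showed that a special $\mathbb R$-degeneration minimizes $H$ if and only if its central fiber, with the induced vector field, is K-semistable. They also showed that $X_\infty$ is the unique K-polystable degeneration of this central fiber. We need the following case.

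\begin{thm}[{\cite[$\S$1, $\S$5]{HL24}}; see also \cite{CSW18,BLXZ23}]\label{thm:limit}
Let $F\subset X$ be a prime divisor such that $\ord_F$ is the valuation associated with a special test configuration. Let $Y$ be the central fiber and $\zeta$ the induced vector field. If $(Y,a\zeta)$ is K-polystable for some $a>0$, then $a\ord_F$ is the unique minimizer of $H$, and $X_\infty\cong Y$.
\end{thm}

\subsection{Flags on surfaces}\label{sec:flags}
Let $\Sigma$ be a smooth projective surface, $L$ a big $\mathbb R$-divisor, $\ell\subset\Sigma$ a smooth irreducible curve and $p\in\ell$. For those $x\geq0$ for which $L-x\ell$ is big, let $P(x)+N(x)$ be its Zariski decomposition. Assume that $\ell$ is not a component of $N(x)$, and set
$$\psi(x):=P(x)\cdot\ell,\qquad \nu(x):=\ord_p\bigl(N(x)_{|\ell}\bigr).$$
We extend both functions by zero. Let $\bar x$ and $\bar y$ be the means of $x$ and of $\nu(x)+\psi(x)/2$ for the measure $\psi(x)dx$. We state the Abban--Zhuang estimate \cite{AZ22} in a linear form, which can be integrated when $L$ varies.

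\begin{lemma}\label{lem:flag}
If $w$ is a divisorial valuation on $\Sigma$ whose center contains $p$, then
$$S_L(w)\leq\bar x\,w(\ell)+\bar y\,\bigl(A(w)-w(\ell)\bigr).$$
\end{lemma}
\begin{proof}
By continuity we may assume that $L$ is a $\mathbb Q$-divisor. Choose a basis of $H^0(\Sigma,mL)$ compatible with both $w$ and $\ord_\ell$. Write the associated basis type divisor as $x_m\ell+\Gamma_m$, with $\ell\not\subset\operatorname{Supp}\Gamma_m$. Then
$$x_mw(\ell)+w(\Gamma_m)\to S_L(w),\qquad x_m\to\bar x,\qquad \limsup_m\,(\Gamma_m\cdot\ell)_p\leq\bar y;$$
see \cite{AZ22} and \cite[$\S$1.7]{ACC23}. Let $y>\bar y$. For large $m$ the pair $(\Sigma,\ell+\Gamma_m/y)$ is log canonical at $p$, by inversion of adjunction. Thus $w(\Gamma_m)\leq y(A(w)-w(\ell))$, and we pass to the limit.
\end{proof}

\section{Fano manifolds with Lefschetz defect 3 and their degenerations}\label{sec:delta3}

\begin{definition}[\cite{Cas12}]\label{def:defect}
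The \emph{Lefschetz defect} $\delta_X$ of a smooth Fano variety $X$ is the largest codimension of the image of $\mathcal N_1(F)\to\mathcal N_1(X)$, as $F$ ranges over the prime divisors of $X$. Here $\mathcal N_1$ denotes the space of real one-cycles modulo numerical equivalence.
\end{definition}

By \cite[Theorem 1.4]{CRS22}, every Fano manifold with $\delta_X=3$ comes from one of two constructions, called A and B. We only need Construction B, see \cite[$\S$4]{CRS22}. Its data are a Fano manifold $T$ and a divisor $N$ with $-K_T\pm N$ ample. In the $\pr^2$-bundle $Z:=\pr_T(\ol^{\oplus2}\oplus\ol(N))$, with tautological class $H_Z$, one takes:
\begin{itemize}
\item two constant sections $S_2,S_3$ of $\pr_T(\ol^{\oplus 2})=\pr^1\times T$;
\item a smooth double cover $S_1$ of $T$, cut out on a $\pr^1$-subbundle $H_0\in|H_Z|$ by a section of $2H_{Z|H_0}$.
\end{itemize}
These three subvarieties are disjoint, and they meet a general fiber in four points, no three of which are collinear. Then $X$ is the blow-up of $Z$ along $S_1,S_2,S_3$.

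\begin{thm}[\cite{Cas12,CR22,CRS22}]\label{thm:class}
Let $X$ be a smooth Fano 4-fold. If $\delta_X\geq4$, then $X$ is a product of two del Pezzo surfaces. If $\delta_X=3$, then either $X$ is one of 14 toric varieties, or it arises from Construction B with $(T,N)$ one of
\begin{gather*}
(\pr^2,\ol(1)),\qquad(\pr^2,\ol(2)),\qquad(\mathbb F_1,\pi^*\ol(1)),\\
(\pr^1\times\pr^1,\ol(1,1)),\qquad(\pr^1\times\pr^1,\ol(0,1)).
\end{gather*}
In the last case $X$ is the product of $\pr^1$ and the Fano 3-fold of family 5.1.
\end{thm}

\subsection{A model as a blow-up of a quadric bundle}\label{sec:model}
Fix a Fano manifold $T$ and a divisor $N$ with $-K_T\pm N$ ample. We omit pull-backs from the notation. Let $M$ be the tautological class of $\pr_T(\ol^{\oplus3}\oplus\ol(N))$, with fiber coordinates $u_0,u_1,u_2\in H^0(M)$ and $z\in H^0(M-N)$. Set $q:=u_1^2-u_0u_2$, and fix three distinct points $p_1,p_2,p_3$ on the conic $C:=\{q=0\}\subset\pr^2$.

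\begin{definition}
For $b\in H^0(T,2N)$ we set $W_b:=\{q(u)=bz^2\}$. It contains the divisor $\{z=0\}=C\times T$, along which it is smooth over $T$. We define $X(T,N,b)$, or simply $X_b$, to be the blow-up of $W_b$ along the three sections $\{p_i\}\times T$. We denote by $E_1,E_2,E_3$ the exceptional divisors, and by $D$ the strict transform of $C\times T$.
\end{definition}

The choice of the $p_i$ does not affect the isomorphism class. By adjunction,
\begin{equation}\label{eq:K}
-K_{X_b}\sim 2M-N-K_T-E_1-E_2-E_3.
\end{equation}

\begin{lemma}\label{lem:model}
Every manifold arising from Construction B is isomorphic to $X(T,N,b)$ for some $b$.
\end{lemma}
\begin{proof}
Let $y_0,y_1\in H^0(H_Z)$ and $x\in H^0(H_Z-N)$ be fiber coordinates on $Z$, so that $S_2,S_3\subset\{x=0\}$. After an automorphism of $Z$ over $T$ we may assume that $H_0=\{y_0=0\}$. On $H_0$ the equation of $S_1$ is $cy_1^2+c'xy_1+c''x^2$, with $c\in\C$. The condition on collinear points shows that $c\neq0$, and that $y_0$ does not vanish on $S_2$ and $S_3$. Completing the square, we get
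$$S_1=\{y_0=y_1^2-bx^2=0\}.$$
The blow-up of $Z$ along $S_1$ is therefore the hypersurface $\lambda y_0=\mu(y_1^2-bx^2)$ in a $\pr^1$-bundle over $Z$ with fiber coordinates $(\lambda:\mu)$. The formula
$$(u_0:u_1:u_2:z)=(\mu y_0:\mu y_1:\lambda:\mu x)$$
identifies this hypersurface with the blow-up of $W_b$ along the section $(0:0:1:0)$. It sends $S_2$ and $S_3$ to two more constant sections $(y_0^2:y_0y_1:y_1^2:0)$ of $C\times T$.
\end{proof}

Under this isomorphism $D$ is the strict transform of $\{x=0\}$, which is the divisor studied in \cite{RS}.

\subsection{The degeneration to $X_0$}
The variety $W_0$ is a bundle of quadric cones. Thus $X_0$ is smooth outside the section $V=\{u=0\}\cong T$, where it has transversal $A_1$-singularities. The group $\C^*$ acts on $X_0$ by scaling $z$, and it fixes $D$ pointwise. For $p\in C$, let $F_p\subset X_0$ be the strict transform of the divisor swept out by the rulings through $p$.

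\begin{proposition}\label{prop:degeneration}
For every $b$, the variety $X_b$ is a klt Fano variety. The family $\{X_{\lambda^2b}\}_{\lambda\in\C}$ is a special test configuration of $X_b$, with central fiber $X_0$ and associated valuation $\ord_D$.
\end{proposition}
\begin{proof}
The variety $X_0$ is Gorenstein and canonical. We check that $-K_{X_0}$ is ample. Every effective curve is numerically equivalent to a $\C^*$-invariant one. The fixed locus consists of $D\cong\pr^1\times T$, the section $V$, and the three sections $E_i\cap F_{p_i}$. By \eqref{eq:K}, the restrictions of $-K_{X_0}$ to them are respectively
$$\ol_{\pr^1}(1)\boxtimes\ol(-K_T-N),\qquad -K_T+N,\qquad -K_T,$$
and these are ample. The closures of the one-dimensional orbits lie in fibers over $T$. They form finitely many numerical classes, of anticanonical degree 1 or 2. The fixed components are Fano, so the cone of curves of $X_0$ is polyhedral, and Kleiman's criterion applies.

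The family $\{X_{\lambda^2b}\}$ is flat, since we blow up a flat family of hypersurfaces along smooth centers in its smooth locus. For $\lambda\neq0$ the map $z\mapsto\lambda z$ identifies the fiber with $X_b$. Being klt and Fano are open conditions, so they hold for $X_b$. Finally, near the generic point of $D$ this trivialization multiplies a local equation of $D$ by $\lambda$ and preserves the coordinates along $D$. Hence the order of vanishing along the central fiber restricts to $\ord_D$ on $\C(X_b)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:proof2}

In this section $T$ is rational homogeneous of dimension $n-2$. Our goal is the following.

\begin{proposition}\label{prop:X0}
There is a unique $a\in\mathbb R$ such that $S_a(\ord_D)=1$ on $X_0$, and it has the same sign as $I(T,N)$. For this value the pair $(X_0,a\zeta)$ is K-polystable.
\end{proposition}

We first compute $S_a$ on the invariant divisors. Consider the measure
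$$d\rho_a:=e^{-at}\,\ph(t)\,\bigl(-K_T+(t-1)N\bigr)^{n-2}dt\qquad\text{on }[0,2].$$

\begin{lemma}\label{lem:S0}
Let $p\in C\setminus\{p_1,p_2,p_3\}$. Then $S_a(\ord_D)$, $S_a(\ord_{F_p})$ and $S_a(\ord_{E_i})$ are the means for $\rho_a$ of
$$t,\qquad \tfrac12\ph(t),\qquad (t-1)_++\tfrac12\ph(t).$$
\end{lemma}
\begin{proof}
The sections of $m(2M-N-K_T)$ on $W_0$ are sums of terms $z^jfg$ with $0\leq j\leq 2m$. Here $f$ is a form of degree $2m-j$ on the conic, that is a section of $\ol_{\pr^1}(4m-2j)$, and $g$ is a section of $-mK_T+(j-m)N$. Such a term has multiplicity $j+\ord_{p_i}f$ along $\{p_i\}\times T$. By \eqref{eq:K} this multiplicity must be at least $m$, so
$$R_{m,j}=H^0\bigl(\pr^1,\ol(4m-2j)(-(m-j)_+\textstyle\sum_ip_i)\bigr)\otimes H^0\bigl(T,-mK_T+(j-m)N\bigr).$$
The first factor is a complete linear system of degree $m\ph(j/m)$. Hence the normalized weighted counting measures converge to the normalization of $\rho_a$.

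In a complete linear system on $\pr^1$, the average vanishing order at a point is half the degree. This gives the formula for $F_p$. As a section of $-mK_{X_0}$, the term $z^jfg$ vanishes along $E_i$ to order $j+\ord_{p_i}f-m$. Its average on $R_{m,j}$ is $(j-m)_++m\ph(j/m)/2$, which gives the formula for $E_i$.
\end{proof}

It follows from \eqref{eq:phi} that
\begin{equation}\label{eq:mid}
(t-1)_++\tfrac12\ph(t)=\min\Bigl\{\frac{1+t}2,\,1\Bigr\}\qquad\text{for }t\in[0,2].
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:X0}]
As $a$ runs over $\mathbb R$, the mean of $t$ for $\rho_a$ decreases strictly from 2 to 0. For $a=0$, the mean of $t-1$ is a positive multiple of $I(T,N)$. This proves the first statement.

Let $G'$ be a simply connected semisimple group acting transitively on $T$. The action lifts to $\ol(N)$, hence to $X_0$. Let $G$ be the image of $G'\times\C^*$ in $\operatorname{Aut}(X_0)$. We have $\C(X_0)^{\C^*}=\C(C\times T)$.

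A $G$-invariant divisorial valuation restricts on $\C(C)$ to $c\ord_p$, for some $c\geq0$ and $p\in C$. By Lemma \ref{lem:twist}, it is a twist of $c\ord_{E_i}$ if $p=p_i$, and of $c\ord_{F_p}$ otherwise. Let $\gamma$ be the mean of \eqref{eq:mid} for $\rho_a$, so that $\gamma<1$. By Lemma \ref{lem:S0}, these representatives satisfy $S_a\leq\gamma c=\gamma A$. We conclude by Theorem \ref{thm:criterion}.
\end{proof}

\begin{remark}\label{rem:I}
For $n=4$, integration gives
$$12\,I(T,N)=14\,(-K_T\cdot N)-4K_T^2-\tfrac{12}5N^2.$$
For $(\pr^2,\ol(1))$, $(\pr^2,\ol(2))$ and $(\pr^1\times\pr^1,\ol(1,1))$ we obtain $\frac{18}5$, $\frac{192}5$ and $\frac{96}5$. These agree with the values of $-(-K_X)^4\beta(D)$ found in \cite{RS}, where $\beta=A-S_{-K_X}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
If $I(T,N)>0$, then $a>0$ in Proposition \ref{prop:X0}. So the first part follows from Proposition \ref{prop:degeneration} and Theorem \ref{thm:limit}.

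Now let $T=\pr^d$ and $N=\ol(k)$, with $d\geq2$ and $1\leq k\leq d$. Then
$$\frac{I(T,N)}{(d+1)^d}=\int_0^1x\Bigl[(2-2x)\Bigl(1+\frac{kx}{d+1}\Bigr)^d-(2-x)\Bigl(1-\frac{kx}{d+1}\Bigr)^d\Bigr]dx.$$
This increases with $k$, so we may take $k=1$. Set $y:=x/(d+1)$. The derivatives of $d\log(1+y)$ and $d\log(1-y)$ with respect to $d$ are
$$\log(1+y)-\frac{d}{d+1}\cdot\frac y{1+y}\geq0,\qquad \log(1-y)+\frac{d}{d+1-x}\cdot y\leq0.$$
Hence the integral does not decrease with $d$. It is positive for $d=2$ by Remark \ref{rem:I}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to treat the family over $\mathbb F_1$. Until $\S$\ref{sec:conclusion} we assume that $\pi\colon T\to\pr^2$ is the blow-up of $(1:0:0)$, that $N=\pi^*\ol(1)$, and that $X=X_b$ is smooth.

Then $\{b=0\}\subset T$ is smooth, so $b$ defines a conic which misses $(1:0:0)$. In suitable coordinates $b=x_0^2+b_2(x_1,x_2)$. We set
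$$Y:=X(T,N,x_0^2).$$
This is a klt Fano 4-fold by Proposition \ref{prop:degeneration}. It is singular exactly along the curve $\{u=x_0=0\}\cong\pr^1$, with transversal equation $q(u)=x_0^2$. The group $\GL_2$ acts on $Y$ through the coordinates $x_1,x_2$. Its center fixes pointwise the preimage $E$ of the $(-1)$-curve of $T$.

The family defined by the sections $x_0^2+\lambda^2b_2$ is trivialized over $\lambda\neq0$ by multiplying $(x_1,x_2)$ by $\lambda$. As in Proposition \ref{prop:degeneration}, it is a special test configuration of $X$, with central fiber $Y$ and associated valuation $\ord_E$. From now on $\zeta$ and $S_a$ refer to the center of $\GL_2$.

\begin{proposition}\label{prop:Y}
There is a unique $a\in\mathbb R$ such that $S_a(\ord_E)=1$ on $Y$. We have $a>1/3$, and $(Y,a\zeta)$ is K-polystable.
\end{proposition}

\subsection{Reduction to the del Pezzo surface of degree 5}
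Set $z':=x_0z$. Let $\Sigma$ be the blow-up of the smooth quadric $\{q(u)=z'^2\}\subset\pr^3$ at $p_1,p_2,p_3$. It is the del Pezzo surface of degree 5. Its ten $(-1)$-curves are:
\begin{itemize}
\item the strict transform $\Gamma$ of the conic $C$;
\item the exceptional curves $e_1,e_2,e_3$;
\item the strict transforms $g_i,g_i'$ of the two rulings through $p_i$, where $g_1,g_2,g_3$ belong to the same family.
\end{itemize}
The non-zero intersection numbers between distinct curves in this list are
$$\Gamma\cdot e_i=e_i\cdot g_i=e_i\cdot g_i'=1,\qquad g_i\cdot g_j'=1\quad(i\neq j).$$
For $t\in[0,2]$ set $L_t:=-K_\Sigma-t\Gamma$. Then $L_1=\Gamma+e_1+e_2+e_3$ is the pull-back of the hyperplane class of the quadric. So $L_t$ is nef for $t\leq1$, while for $t\geq1$ its Zariski decomposition is
\begin{equation}\label{eq:ZD}
L_t=(2-t)L_1+(t-1)(e_1+e_2+e_3).
\end{equation}
For every $t$ the positive part has degree $\ph(t)$ on $\Gamma$. Hence $\vol(L_\tau)=2\int_\tau^2\ph(t)\,dt$.

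Let $U:=\{x_0\neq0\}\subset T$, which is the blow-up of $\mathbb A^2$ at the origin. The preimage of $U$ in $Y$ is $\Sigma\times U$, and $D$ meets it in $\Gamma\times U$. Thus a divisorial valuation $w$ on $\Sigma$ pulls back to a $\GL_2$-invariant valuation $\tilde w$ on $Y$, with $A(\tilde w)=A(w)$. Consider the measure
$$d\mu:=24\,(1+s)\,\ph(t)\,ds\,dt\qquad\text{on }\{0\leq t\leq2,\ 0\leq s\leq1+t\},$$
and set $\mu_a:=e^{-as}\mu$.

\begin{lemma}\label{lem:S1}
Write $\tau:=(s-1)_+$. Then $S_a(\ord_E)$ and $S_a(\tilde w)$ are the means for $\mu_a$ of
$$s\qquad\text{and}\qquad\tau\,w(\Gamma)+S_{L_\tau}(w).$$
\end{lemma}
\begin{proof}
We have
$$H^0(\Sigma\times U,-mK)=\bigoplus_{j\geq0}H^0(\Sigma,-mK_\Sigma)\otimes\Sym^{m+j}\C^2,$$
where $j$ is the order along $E$. The complement of $\Sigma\times U$ in $Y$ is the prime divisor $B:=\{x_0=0\}$. Let $\ell_\infty:=T\setminus U$. Since $z=z'/x_0$, the valuation $\ord_B$ is that of the exceptional divisor of the blow-up of $\Sigma\times T$ along $\Gamma\times\ell_\infty$. This divisor has discrepancy 1.

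A non-zero element of $\Sym^{m+j}\C^2$, viewed as a rational section of $-mK_T$, has order $2m-j$ along $\ell_\infty$. So an element $\sigma$ of the $j$-th summand extends across $B$ if and only if $\ord_\Gamma\sigma+2m-j\geq m$. Therefore
$$R_{m,j}=H^0\bigl(\Sigma,-mK_\Sigma-(j-m)_+\Gamma\bigr)\otimes\Sym^{m+j}\C^2,\qquad0\leq j\leq3m.$$
With $s=j/m$, the weighted counting measures converge, up to normalization, to $e^{-as}(1+s)\vol(L_\tau)\,ds$. This is proportional to the $s$-marginal of $\mu_a$, and both formulas follow.
\end{proof}

\subsection{Valuations centered on $\Gamma$}
As $a$ runs over $\mathbb R$, the mean of $s$ for $\mu_a$ decreases strictly from 3 to 0. From now on $a$ is the unique value for which it equals 1.

\begin{lemma}\label{lem:mean}
We have $a>1/3$, and the mean $\bar t$ of $t$ for $\mu_a$ is less than 1.
\end{lemma}
\begin{proof}
Set $x:=s-1\in[-1,2]$. Integrating polynomials over $t\in[0,1]$ and $t\in[1,2]$, we obtain
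$$\int x\,d\mu=\frac{212}5,\qquad\int x^2\,d\mu=\frac{494}5,$$
$$\int(t-1)\,d\mu=\frac{38}5,\qquad\int(t-1)x\,d\mu=\frac{442}{15},\qquad\int(t-1)x^2\,d\mu=\frac{2696}{105}.$$

\begin{step} $a>1/3$.\end{step}
For $x\geq-1$ we have $xe^{-x/3}\geq x-\frac25x^2$. For $x\geq0$ this follows from $e^{-x/3}\geq1-x/3$. For $x\in[-1,0]$ it follows from the convexity of the exponential and from $e^{1/3}<7/5$. Hence
$$\int xe^{-x/3}\,d\mu\geq\frac{212}5-\frac25\cdot\frac{494}5=\frac{72}{25}>0.$$
So the mean of $s$ for $\mu_{1/3}$ is greater than 1, which gives $a>1/3$.

\begin{step} $\bar t<1$.\end{step}
The polynomial $\omega(x):=1-\frac x3+\frac{x^2}{18}$ is positive, and $\omega'+\omega/3=x^2/54\geq0$. By the previous step, $e^{-ax}/\omega(x)$ is decreasing.

On the other hand, the conditional mean of $t$ given $s$ is the mean of $t$ on $[(s-1)_+,2]$ for $\ph(t)dt$. This is a non-decreasing function of $s$. By Chebyshev's integral inequality, $\bar t$ is at most the mean of $t$ for the measure $\omega\mu$. That mean is less than 1, because
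\[
\int(t-1)\,\omega\,d\mu=\frac{38}5-\frac{442}{45}+\frac{1348}{945}=-\frac{752}{945}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:on}
There is $\gamma_1<1$ such that $S_a(\tilde w)\leq\gamma_1A(w)$ for every divisorial valuation $w$ on $\Sigma$ whose center is contained in $\Gamma$.
\end{lemma}
\begin{proof}
Choose a point $p$ in the center of $w$, and apply Lemma \ref{lem:flag} to $L_\tau$ and the flag $p\in\Gamma$. With $t=\tau+x$ we have $L_\tau-x\Gamma=L_t$. Thus $\psi=\ph(t)$, and $\nu\leq(t-1)_+$ by \eqref{eq:ZD}. Integrating in $s$ and using Lemma \ref{lem:S1}, we get
$$S_a(\tilde w)\leq\bar t\,w(\Gamma)+y_*\bigl(A(w)-w(\Gamma)\bigr),$$
where $y_*$ is the mean of \eqref{eq:mid} for $\mu_a$. We have $y_*<1$, and $\bar t<1$ by Lemma \ref{lem:mean}. Since $0\leq w(\Gamma)\leq A(w)$, we can take $\gamma_1:=\max\{\bar t,y_*\}$.
\end{proof}

\subsection{Valuations not centered on $\Gamma$}

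\begin{lemma}\label{lem:off}
Let $w$ be a divisorial valuation on $\Sigma$ whose center is not contained in $\Gamma$. Then $S_{L_\tau}(w)\leq A(w)$ for every $\tau\in[0,2)$.
\end{lemma}
\begin{proof}
For $\tau\geq1$, equation \eqref{eq:ZD} gives
$$S_{L_\tau}(w)=(2-\tau)S_{L_1}(w)+(\tau-1)\,w(e_1+e_2+e_3).$$
The $e_i$ are smooth and disjoint, so $w(e_1+e_2+e_3)\leq A(w)$. Hence we may assume that $\tau\leq1$.

Choose a point $p\notin\Gamma$ in the center of $w$. We will find a curve $\ell\ni p$ such that, in the notation of $\S$\ref{sec:flags}, the function $\psi$ is supported in $[0,2]$ and
\begin{equation}\label{eq:conditions}
\psi(1+y)\leq\psi(1-y)\quad\text{for }y\in[0,1],\qquad\qquad\nu+\psi/2\leq1.
\end{equation}
These conditions give $\bar x\leq1$ and $\bar y\leq1$, so the statement will follow from Lemma \ref{lem:flag}. Up to symmetry there are three cases.

\begin{step} $p\in e_1$.\end{step}
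Take $\ell=e_1$. For $0\leq x\leq2$ the negative part of $L_\tau-xe_1$ is
$$N(x)=(x-1)_+(g_1+g_1')+(x-1-\tau)_+\Gamma.$$
Indeed, $P(x):=L_\tau-xe_1-N(x)$ is non-negative on the ten $(-1)$-curves and trivial on the support of $N(x)$, which consists of disjoint $(-1)$-curves. Moreover $P(2)$ is trivial on the nef class $g_2+g_1'$, so the pseudoeffective threshold is 2. We get
$$\psi(x)=\min\{1-\tau+x,\ 3-\tau-x,\ 4-2x\}.$$
Hence $\psi(1+y)\leq2-\tau-y=\psi(1-y)$. The point $p$ is not on $\Gamma$, and it lies on at most one of $g_1,g_1'$, so $\nu\leq(x-1)_+$. Together with $\psi\leq\min\{2,4-2x\}$, this gives \eqref{eq:conditions}.

\begin{step} $p\in g_1\setminus e_1$.\end{step}
Take $\ell=g_1$. In the same way, for $0\leq x\leq2-\tau$ we find
$$N(x)=(x-1+\tau)_+e_1+(x-1)_+(g_2'+g_3').$$
The threshold is $2-\tau$, since $P(2-\tau)$ is trivial on the nef class $e_1+g_1'$. On this interval
$$\psi(x)=\min\{1+x,\ 2-\tau,\ 4-\tau-2x\}.$$
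Hence $\psi(1+y)\leq\min\{2-y,2-\tau\}=\psi(1-y)$. Again $\nu\leq(x-1)_+$ and $\psi\leq\min\{2,4-2x\}$, so \eqref{eq:conditions} holds.

\begin{step} $p$ lies on no $(-1)$-curve.\end{step}
Let $\ell,\ell'$ be the strict transforms of the two rulings through $p$. They are nef, with $L_\tau\cdot\ell=L_\tau\cdot\ell'=2-\tau$ and $\ell\cdot\ell'=1$. So the threshold of $\ell$ is at most 2.

For $x'<x$, the divisor $P(x)+(x-x')\ell$ is nef and differs from $L_\tau-x'\ell$ by an effective divisor. Thus $P(x')$ is numerically the sum of this nef divisor and an effective one. It follows that $\psi$ is non-increasing, and in particular $\psi\leq2$. Finally, $N(x)$ is supported on $(-1)$-curves, so $\nu=0$. This gives \eqref{eq:conditions}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Y}]
The statements on $a$ follow from Lemmas \ref{lem:S1} and \ref{lem:mean}. We check condition (b) of Theorem \ref{thm:criterion} for $G=\GL_2$. We have $\C(Y)^{\C^*}=\C(\Sigma\times\pr^1)$. By Lemma \ref{lem:twist}, every invariant divisorial valuation is a twist of $\tilde w$, where its restriction $w$ to $\Sigma$ is divisorial or trivial. If $w$ is trivial there is nothing to prove. If the center of $w$ is contained in $\Gamma$, we apply Lemma \ref{lem:on}.

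Otherwise $w(\Gamma)=0$. The stability threshold of $\Sigma$ is $15/13$, see \cite[$\S$2]{ACC23}, so $S_{L_0}(w)\leq\frac{13}{15}A(w)$. Let $\epsilon>0$ be the proportion of the mass of $\mu_a$ contained in $\{s\leq1\}$, where $\tau=0$. By Lemmas \ref{lem:S1} and \ref{lem:off},
$$S_a(\tilde w)\leq\Bigl(1-\frac{2\epsilon}{15}\Bigr)A(w).$$
Thus (b) holds with $\gamma=\max\{\gamma_1,1-2\epsilon/15\}$, and $(Y,a\zeta)$ is K-polystable.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:conclusion}
We go through the list in Theorem \ref{thm:class}. Toric Fano manifolds carry solitons by \cite{WZ04}. A del Pezzo surface is either toric or K\"ahler--Einstein \cite{Tia90}, so a product of two of them carries a soliton. The Fano 3-fold of family 5.1 is K\"ahler--Einstein \cite{ACC23}, and so is its product with $\pr^1$.

By Lemma \ref{lem:model}, the remaining 4-folds are those in items (i) and (ii) of Theorem \ref{thm:main}. Item (i) follows from Theorem \ref{thm:main2} and Remark \ref{rem:I}. Item (ii) follows from Proposition \ref{prop:Y} and Theorem \ref{thm:limit}. In both cases $X_\infty$ is singular, so $X$ carries no soliton. \qed

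\section{Final table}\label{sec:table}

Table \ref{table} lists the smooth Fano 4-folds with $\delta_X\geq3$. For those without a soliton, it gives the divisor which determines the minimizer of $H$, the limit, and the singular locus of the limit.

\begin{table}[!htbp]
\caption{The K\"ahler--Ricci flow on Fano 4-folds with $\delta_X\geq3$}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$X$ or $(T,N)$ & Soliton & Divisor & $X_\infty$ & $\operatorname{Sing}X_\infty$\\
\hline\hline
$\delta_X\geq4$ & yes & & $X$ & $\emptyset$\\
\hline
$\delta_X=3$, toric & yes & & $X$ & $\emptyset$\\
\hline
$(\pr^1\times\pr^1,\ol(0,1))$ & yes & & $X$ & $\emptyset$\\
\hline
$(\pr^2,\ol(1))$ & no & $D$ & $X(T,N,0)$ & $\pr^2$\\
\hline
$(\pr^2,\ol(2))$ & no & $D$ & $X(T,N,0)$ & $\pr^2$\\
\hline
$(\pr^1\times\pr^1,\ol(1,1))$ & no & $D$ & $X(T,N,0)$ & $\pr^1\times\pr^1$\\
\hline
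$(\mathbb F_1,\pi^*\ol(1))$ & no & $E$ & $X(T,N,x_0^2)$ & $\pr^1$\\
\hline
\end{tabular}
\end{table}

\end{document}
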